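\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{Infinite $H$-free graphs of extremal minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conlon, Fox and Sudakov proved that in a $K_{s,t}$-free graph on $\N$ the minimum degree of the first $n$ vertices is infinitely often $O(n^{1-1/s}/(\log n)^{1/s})$, and raised the problem for other forbidden bipartite graphs. We show that in general there is no loss at all with respect to the finite problem. We give a graph $H$ with $\ex(n,H)\asymp n^{3/2}$ and an explicit $H$-free graph on $\N$ whose first $n$ vertices induce minimum degree at least $\sqrt n/64$ for every $n\ge 512$.

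The same phenomenon occurs with the Tur\'an exponent $2-1/s$, for every $s\ge 2$.
\end{abstract}

\maketitle

\section{Introduction}

A set of integers is a Sidon set if its sums of two elements are all different. The interval $[1,n]$ contains Sidon sets with about $\sqrt n$ elements, but Erd\H os showed that an infinite Sidon set cannot be this dense at all scales: its counting function is $O(\sqrt{n/\log n})$ for infinitely many $n$ (see \cite[Chapter II]{HR}).

The counterpart of a Sidon set in graph theory is a $C_4$-free graph. Given a graph $G$ on $\N$, let $G_n$ be the subgraph induced by $\{1,\dots,n\}$. As usual, $\ex(n,H)$ is the largest number of edges of an $H$-free graph with $n$ vertices. If we only count edges, Erd\H os's phenomenon disappears, since a disjoint union of finite $C_4$-free graphs can have $e(G_n)\gg n^{3/2}$ for all large $n$; see Peng and Timmons \cite{PT}. Cilleruelo \cite{Ci} proposed to study the minimum degree $\delta(G_n)$ instead, which forces every vertex to keep acquiring neighbours. He constructed a $C_4$-free graph with $\delta(G_n)\ge n^{\sqrt2-1+o(1)}$, the exponent of Ruzsa's Sidon sequence \cite{Ru}, and conjectured that $\liminf \delta(G_n)/\sqrt n=0$ for every $C_4$-free graph.

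Conlon, Fox and Sudakov \cite[Section 4]{CFS} proved this conjecture in a stronger form. If $2\le s\le t$ and $G$ is $K_{s,t}$-free, then
\begin{equation}\label{cfs}
\liminf_{n\to\infty}\frac{\delta(G_n)}{n^{1-1/s}/(\log n)^{1/s}}<\infty,
\end{equation}
although $\ex(n,K_{s,t})\asymp n^{2-1/s}$ when $t$ is large in terms of $s$ \cite{KST,KRS}. They went on to propose the same problem for $H$-free graphs, where $H$ is any fixed bipartite graph. Since an $H$-free graph always has $\delta(G_n)\le 2\ex(n,H)/n$, the basic question is whether passing to infinite graphs always costs an unbounded factor. We state it as follows.

\begin{question}
Let $H$ be a bipartite graph containing a cycle. Does every $H$-free graph $G$ on $\N$ satisfy
$$\liminf_{n\to\infty}\frac{\delta(G_n)}{\ex(n,H)/n}=0\ ?$$
\end{question}

Here we show that the answer is no. Our main result is Theorem \ref{main}, but we start with a case in which both graphs are explicit.

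\begin{thm}\label{two}
There is a connected bipartite graph $H$ on $72$ vertices, with $\ex(n,H)\asymp n^{3/2}$, and an $H$-free graph $G$ on $\N$ such that
$$\delta(G_n)\ge \frac{\sqrt n}{64}\qquad\text{for all } n\ge 512.$$
\end{thm}

The construction extends to all the exponents that appear in \eqref{cfs}. Moreover the graphs $G_n$ are regular up to a constant factor. We write $\Delta$ for the maximum degree.

\begin{thm}\label{main}
For every $s\ge 2$ there is a connected bipartite graph $H$, with $\ex(n,H)\asymp n^{2-1/s}$, and an $H$-free graph $G$ on $\N$ such that, for all large $n$,
$$\delta(G_n)\asymp\Delta(G_n)\asymp n^{1-1/s}.$$
\end{thm}

By \eqref{cfs}, such a graph $G$ contains $K_{s,t}$ for every $t$. So we do not try to avoid these subgraphs, but to control their direction. The vertices of $G$ receive heights in $\Z/8\Z$, every edge joins consecutive heights, and any $s$ vertices of the same height have a bounded number of common neighbours below them. A tree of copies of $K_{s,s}$ is then forced to climb along some branch, and we choose $H$ so that it has no room to climb.

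To define $H$, let $T$ be a tree with at least one edge and let $A$ be one of its two colour classes. Replace each node of $T$ by a set of $s$ vertices, its \emph{block}, and join completely the blocks of adjacent nodes. This is the blow-up $T[s]$. Mark one vertex $z_a$ in the block of each $a\in A$. Finally add a vertex $x$, the \emph{hub}, and for each $a\in A$ a new vertex $y_a$ adjacent only to $x$ and $z_a$. We denote the resulting graph by $H(T,A,s)$. It is connected, bipartite and $s$-degenerate, and it contains a cycle. We need to know that the hub does not increase the order of the Tur\'an number.

\begin{thm}\label{turan}
For every $T$ and $A$ as above and every $s\ge 2$,
$$\ex(n,H(T,A,s))=O(n^{2-1/s}).$$
\end{thm}

This is a case of the bound that Erd\H os \cite{Er} proposed for all $s$-degenerate bipartite graphs. That bound was proved by F\"uredi \cite{Fu} and by Alon, Krivelevich and Sudakov \cite{AKS} when one side has degrees at most $s$, and by Grzesik, Janzer and Nagy \cite{GJN} for $T[s]$; see also \cite{JL}. Our proof follows the random walk embedding of \cite{GJN}. The new step is to choose the image of the hub first, and to show that the walk remains well spread when it is conditioned on this choice.

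Our results do not decide the Question for the even cycles $C_6,C_8,\dots$, nor do they address Cilleruelo's other conjecture \cite{Ci}, that $\delta(G_n)\gg n^{1/2-\epsilon}$ is possible for $C_4$-free graphs.

Section 2 contains the construction and the proof of Theorem \ref{two}, and Section 3 the proof of Theorem \ref{main}. Both use Theorem \ref{turan}, which is proved independently in Section 4.

\section{The construction}

The construction uses the following finite objects. Let $s\ge 2$ and $t\ge 1$, and let $q$ be a prime power.

\emph{An $(s,t)$-system over $\F_q$ is a family of $q^{s(s-1)}$ functions $\F_q^s\to\F_q$ such that, for any $s$ different members $f_1,\dots,f_s$ and any $b_1,\dots,b_s\in\F_q$, the equations $f_1=b_1,\dots,f_s=b_s$ have at most $t$ common solutions.}

Splitting a level set $\{f_1=b_1\}$ according to the values of $f_2,\dots,f_s$, we see that it has at most $tq^{s-1}$ points.

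Two different curves $\zeta=a\xi^2+b\xi+c$ meet in at most two points. Hence the functions
\begin{equation}\label{parabolas}
f_{a,b}(\xi,\zeta)=\zeta-a\xi^2-b\xi,\qquad a,b\in\F_q,
\end{equation}
form a $(2,2)$-system for every $q$.

\subsection{Construction of the graph $G$}
Let $s$, $t$ and $k_0\ge 3$ be such that there is an $(s,t)$-system over $\F_{2^j}$ for every $j\ge k_0$, and fix one for each $j$. Put
$$d_k=2^{(s-1)k-3}.$$
The vertex set of $G$ is the disjoint union of the \emph{cells} $V_{j,h}$, where $j\ge k_0$ and $h\in\Z/8\Z$. Each $V_{j,h}$ is a copy of $\F_{2^j}^s$, and we say that its vertices have \emph{level} $j$ and \emph{height} $h$. We identify the vertex set with $\N$ by listing the vertices in order of nondecreasing level.

For $j,k\ge k_0$ with $j\le k+1$ we define a list $\cF_{j,k}$ of subsets of $\F_{2^j}^s$.

\begin{itemize}
\item If $k<sj$, we allot to $k$ a set of $d_k$ functions of the system over $\F_{2^j}$, never using the same function for two values of $k$. There are enough functions, because
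$$\sum_{k<sj}d_k\le 2d_{sj-1}\le (2^{j})^{s(s-1)}.$$
The list $\cF_{j,k}$ consists of the $2^j$ level sets of each allotted function, so $|\cF_{j,k}|=2^jd_k$.
\item If $k\ge sj$, the list $\cF_{j,k}$ contains each singleton $d_k$ times, so $|\cF_{j,k}|=2^{sj}d_k$.
\end{itemize}
In both cases every point of $\F_{2^j}^s$ lies in exactly $d_k$ members of $\cF_{j,k}$.

For fixed $k$ we have
$$\sum_{j}|\cF_{j,k}|\le d_k\Big(\sum_{j\le k+1}2^j+\sum_{j\le k/s}2^{sj}\Big)\le d_k\left(2^{k+2}+2^{k+1}\right)<2^{sk}.$$
Thus we can assign different points $w(F)\in\F_{2^k}^s$ to all the members $F$ of all the lists $\cF_{j,k}$ with this value of $k$, for instance in lexicographic order.

The edges of $G$ are the following. For each $h$ and each member $F$ of $\cF_{j,k}$, we join the copy of $w(F)$ in $V_{k,h+1}$ to all the points of the copy of $F$ in $V_{j,h}$.

Every edge joins consecutive heights. The neighbours of a vertex of height $h$ are called \emph{upper} or \emph{lower} according as their height is $h+1$ or $h-1$. By construction, the set of lower neighbours of a vertex is either empty or a copy of a single member of a list.

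\subsection{Properties of the graph $G$}

\begin{prop}\label{degrees}
For $n\ge 8\cdot 2^{sk_0}$ we have
$$c_s\,n^{1-1/s}\le \delta(G_n)\le\Delta(G_n)\ll_{s,t} n^{1-1/s},$$
where $c_s=2^{-s-2}\,16^{1/s-1}$. In particular $c_2=1/64$.
\end{prop}

\begin{proof}
Let $k\ge k_0$ be the largest level whose vertices all belong to $G_n$. Then
$$2^{sk}\le n<8\sum_{j\le k+1}2^{sj}\le 16\cdot 2^{s(k+1)}.$$
A vertex of $G_n$ lies in a cell $V_{j,h}$ with $j\le k+1$. It therefore has $d_k$ neighbours in $V_{k,h+1}$, and this cell is contained in $G_n$. Since
$$n^{1-1/s}<16^{1-1/s}\,2^{(s-1)(k+1)}=d_k/c_s,$$
the lower bound follows.

The same vertex has at most $\sum_{i\le k+1}d_i\le 2d_{k+1}$ upper neighbours in $G_n$. Its lower neighbours, if any, form a singleton or a level set in a cell of level at most $k+2$, so there are at most $t\,2^{(s-1)(k+2)}$ of them. Both quantities are $O_{s,t}(n^{1-1/s})$.
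\end{proof}

\begin{prop}\label{lower}
Any $s$ different vertices of the same height have at most $t$ common lower neighbours.
\end{prop}

\begin{proof}
We may assume that they have at least two. Then their $s$ lower neighbourhoods lie in the same cell $V_{j,h}$ and none of them is a singleton, so they are level sets $\{f_i=b_i\}$ of functions of the system over $\F_{2^j}$. Each pair (function, value) gives rise to only one vertex of height $h+1$, so the $s$ pairs $(f_i,b_i)$ are different. The level sets have a common point, so the functions $f_i$ are different. The definition of an $(s,t)$-system now gives the bound.
\end{proof}

We next describe how a copy of $H(T,A,s)$ would have to sit in $G$. We call a block \emph{flat} if its vertices have the same height. Let $B$ be a flat block of height $h$. A vertex of an adjacent block is \emph{above} or \emph{below} $B$ according as its height is $h+1$ or $h-1$. An adjacent block is \emph{above} $B$ if all its vertices are; such a block is flat too.

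\begin{prop}\label{copy}
In any copy of $H(T,A,s)$ in $G$ the following hold.
\begin{enumerate}
\item[i)] If a block $B$ is not flat, then each adjacent block $B'$ is flat, and some vertex of $B$ is below $B'$.
\item[ii)] If $B$ is flat, then the blocks adjacent to $B$ contain in total at most $t$ vertices below $B$.
\item[iii)] There do not exist four marked vertices with heights $h$, $h+2$, $h+4$ and $h+6$.
\end{enumerate}
\end{prop}

\begin{proof}
If $B$ is not flat and a vertex of $B'$ has height $h$, then the set of heights in $B$ is exactly $\{h-1,h+1\}$. In $\Z/8\Z$ this set determines $h$, which proves i). Part ii) is Proposition \ref{lower}. Finally, each marked vertex is joined to the hub by a path of length two, so its height differs from that of the hub by $-2$, $0$ or $2$. The marked vertices thus have at most three different heights, and iii) follows.
\end{proof}

\subsection{Proof of Theorem \ref{two}}
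We take $s=t=2$, $k_0=3$ and the systems \eqref{parabolas}. Proposition \ref{degrees} gives $\delta(G_n)\ge\sqrt n/64$ for $n\ge 512$.

Let $T$ consist of two adjacent nodes $c$ and $c'$, two pendant paths of length $6$ starting at $c$, and two pendant paths of length $7$ starting at $c'$. Let $A$ be the colour class of $c$, and put $H=H(T,A,2)$. We have $|T|=28$ and $|A|=15$, so $H$ has $56+15+1=72$ vertices.

Suppose that $G$ contains a copy of $H$. If a block $B'$ is above a block $B$, then the two vertices of $B$ are below $B'$. By Proposition \ref{copy} ii), all the other blocks adjacent to $B'$ are above $B'$. Hence, along any path of $T$, once one step goes up all the following steps go up.

Assume first that the block of $c$ is flat. It has three adjacent blocks and at most two of their vertices are below it, so one of these blocks is above it. This step is the beginning of a path of length $6$ in $T$. The nodes of that path at distances $0,2,4,6$ from $c$ belong to $A$, and their marked vertices contradict Proposition \ref{copy} iii).

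Assume now that the block of $c$ is not flat. Then the block of $c'$ is flat and a vertex of the block of $c$ is below it. The other two adjacent blocks contain at most one further vertex below it, so one of them is above it. On the corresponding pendant path, the nodes at distances $1,3,5,7$ from $c'$ belong to $A$, and we reach the same contradiction.

Thus $G$ is $H$-free. In particular $\ex(n,H)\ge e(G_n)\gg n^{3/2}$, and the matching upper bound is given by Theorem \ref{turan}. \qed

\section{The exponents $2-1/s$}

For general $s$ we only need to replace the parabolas \eqref{parabolas} and enlarge the tree. The systems come from the random algebraic method of Bukh \cite{Bu}, in the form used by Conlon \cite{Co}, where the polynomials are chosen one at a time. We include the short proof. It uses B\'ezout's inequality: the common zero set of $r$ polynomials of degree at most $D\ge1$, over an algebraically closed field, has at most $D^r$ irreducible components \cite[Example 8.3.1]{Ful}.

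\begin{prop}\label{systems}
Let $s\ge2$ and $t=s^{3s}$. There is an $(s,t)$-system over $\F_q$ for every prime power $q\ge 2s^3$.
\end{prop}

\begin{proof}
Put $D=s^3$ and $R=q^{s(s-1)}$. We choose successively polynomials $f_1,\dots,f_R\in\F_q[X_1,\dots,X_s]$ of degree at most $D$, keeping the following property. For $r\le s$, different indices $i_1,\dots,i_r$ and $b_1,\dots,b_r\in\F_q$, the algebraic set
\begin{equation}\label{set}
\{f_{i_1}=b_1,\dots,f_{i_r}=b_r\}\subset\overline{\F}_q^{\,s}
\end{equation}
has dimension at most $s-r$. For $r=s$ such a set has at most $D^s=t$ points, by B\'ezout's inequality, so this will prove the proposition.

Suppose that $f_1,\dots,f_{i-1}$ have been chosen. Consider all the irreducible components $Z$ of positive dimension of the sets \eqref{set} with $0\le r\le s-1$ formed with these polynomials. For $r=0$ this is the whole space. Their number is at most
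$$(Rq+1)^{s-1}D^{s-1}\le (2D)^{s-1}q^{s^2(s-1)}.$$
It suffices to find $f_i$ such that no $f_i-b$, with $b\in\F_q$, vanishes identically on any such $Z$. Indeed, the new equation then lowers the dimension of each $Z$, while components of dimension zero already satisfy the required bound.

Choose $f_i$ uniformly among the polynomials over $\F_q$ of degree at most $D$. On each $Z$ some coordinate $X_l$ takes infinitely many values, so $1,X_l,\dots,X_l^D$ are linearly independent as functions on $Z$. Hence restriction to $Z$ is an $\F_q$-linear map of rank at least $D+1$. For a given $b$, the probability that $f_i-b$ vanishes on $Z$ is therefore at most $q^{-D-1}$. Summing over $b$ and $Z$, the probability of failure is at most $(2D)^{s-1}q^{-s^2}<1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Take $t=s^{3s}$ and $k_0$ with $2^{k_0}\ge 2s^3$. Let $G$ be the graph of Section 2, built from the systems of Proposition \ref{systems}. The estimates for the degrees are given by Proposition \ref{degrees}.

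Let $T$ be the rooted tree of depth $7$ in which every node of depth less than $7$ has $t+1$ children. Let $A$ be the set of nodes of odd depth, and put $H=H(T,A,s)$. Suppose that $G$ contains a copy of $H$.

By Proposition \ref{copy} ii), if a node of depth less than $7$ has a flat block, then one of its $t+1$ children has its block above it. It follows that some node of depth $1$ has a flat block: we use this remark if the block of the root is flat, and Proposition \ref{copy} i) if it is not. Starting from that node and applying the remark six times, we find flat blocks at depths $1,2,\dots,7$, each above the preceding one. The marked vertices at depths $1,3,5,7$ contradict Proposition \ref{copy} iii).

So $G$ is $H$-free and $\ex(n,H)\ge e(G_n)\gg n^{2-1/s}$. Theorem \ref{turan} gives the upper bound. \qed

\section{The Tur\'an number of $H(T,A,s)$}

We use the regularization theorem of Erd\H os and Simonovits \cite{ES}, in the version of Jiang and Seiver \cite{JS}.

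\emph{For $0<\alpha<1$ there is $K=K(\alpha)$ with the following property. If $C\ge1$ and $n$ is large enough, every graph with $n$ vertices and at least $Cn^{1+\alpha}$ edges has a subgraph with $m\geq 1$ vertices and at least $\frac25Cm^{1+\alpha}$ edges whose maximum degree is at most $K$ times its minimum degree.}

We apply it with $\alpha=1-1/s$. To prove Theorem \ref{turan} it is then enough to find $H=H(T,A,s)$ in any graph $\Gamma$ with $m$ vertices whose degrees lie in $[d,Kd]$, where
\begin{equation}\label{d}
d\ge Lm^{1-1/s}.
\end{equation}
Here $K$ depends only on $s$, and $L$ is a sufficiently large constant depending on $H$.

For a tuple $X$ of vertices of $\Gamma$, let $N(X)$ be the set of common neighbours of its entries, and let $\kappa(X)=|N(X)|$. Tuples may have repeated entries.

For random variables $Y$ and $W$, we write $P(Y\mid W)$ for the conditional probability of the observed value of $Y$ given the observed value of $W$. Thus $P(Y\mid W)$ is itself a random variable. If $Y$ has at most $R$ possible values for each value of $W$, then adding up the unlikely values gives
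\begin{equation}\label{rare}
\Prob\big(P(Y\mid W)<\epsilon/R\big)\le\epsilon.
\end{equation}

\subsection{A random copy of $K_{s,s}$ with a hub}
Let $\Omega$ be the set of pairs $(U,V)$ of $s$-tuples $U=(u_1,\dots,u_s)$, $V=(v_1,\dots,v_s)$ such that every $u_i$ is adjacent to every $v_j$. Choose $(U,V)\in\Omega$ uniformly, and write $u=u_1$. Next choose a uniform neighbour $y$ of $u$, and then independent uniform neighbours $x_2,\dots,x_s$ of $y$. These choices depend on $(U,V)$ only through $u$. Put
$$x=x_2,\qquad X=(u,x_2,\dots,x_s).$$

On $\Omega$, the joint probability of $(U,V,x)$ is $P(x\mid u_1)/|\Omega|$. This has two consequences.
\begin{enumerate}
\item[(a)] Given $(U,x)$, the vertices $v_1,\dots,v_s$ are independent and uniform in $N(U)$.
\item[(b)] Given $(V,x)$, the vertices $u_1,\dots,u_s$ are independent, and $u_2,\dots,u_s$ are uniform in $N(V)$.
\end{enumerate}
The main point is that $u_1$ also remains well spread given $(V,x)$.

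\begin{prop}\label{spread}
Let $0<\eta<1$. If $L$ is large enough in terms of $\eta$ and $s$, then with probability at least $1-\eta$ we have
\begin{equation}\label{good}
\min\{\kappa(U),\kappa(V),\kappa(u,x)\}\ge 1/\eta\qquad\text{and}\qquad P(u\mid V,x)\le\eta.
\end{equation}
\end{prop}

\begin{proof}
Put $\epsilon=\eta/7$. We shall discard seven events, each of probability at most $\epsilon$.

Summing over all $s$-tuples and using \eqref{d}, we get $\sum_V\kappa(V)\ge md^s\ge L^sm^s$. By convexity,
$$|\Omega|=\sum_V\kappa(V)^s\ge L^{s^2}m^s.$$
A given tuple $V$ occurs with probability $\kappa(V)^s/|\Omega|$. Hence
$$\Prob(\kappa(V)<1/\eta)\le \eta^{-s}L^{-s^2}\le\epsilon$$
for large $L$, and by symmetry the same holds for $U$. These are the first two events.

We always have $P(x\mid u)\le\kappa(u,x)/d^2$. By \eqref{rare}, outside a third event we have $P(x\mid u)\ge\epsilon/m$. Then $\kappa(u,x)\ge\epsilon d^2/m\ge\epsilon L^2\ge1/\eta$.

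Now we compare $\kappa(X)$ with $\kappa(V)$. Let $Z(u)$ be the number of elements of $\Omega$ with $u_1=u$. Counting them according to their second tuple or their first tuple, we get
$$Z(u)=\sum_{V'\in N(u)^s}\kappa(V')^{s-1}=\sum_{X'}\kappa(X')^{s},$$
where $X'$ runs over the $s$-tuples whose first entry is $u$. We have $P(V\mid u)=\kappa(V)^{s-1}/Z(u)$, and for each $u$ there are at most $(Kd)^s$ possible values of $V$. By \eqref{rare}, outside a fourth event,
\begin{equation}\label{kV}
\kappa(V)^{s-1}\ge\frac{\epsilon Z(u)}{(Kd)^s}.
\end{equation}
On the other hand, summing over the possible values of $y$,
\begin{equation}\label{PX}
P(X\mid u)=\sum_{w\in N(X)}\frac1{\deg(u)\deg(w)^{s-1}}\le\frac{\kappa(X)}{d^s}.
\end{equation}
Hence $\E\big(\kappa(X)^{s-1}\mid u\big)\le Z(u)/d^s$. By Markov's inequality, outside a fifth event we have $\kappa(X)^{s-1}\le Z(u)/(\epsilon d^s)$. Together with \eqref{kV}, this gives
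\begin{equation}\label{compare}
\kappa(X)\le (K^s\epsilon^{-2})^{1/(s-1)}\kappa(V)\le K^s\epsilon^{-2}\kappa(V).
\end{equation}

By \eqref{rare} again, outside two more events we have
$$P(x_3,\dots,x_s\mid u,x)\ge\frac{\epsilon}{m^{s-2}},\qquad P(x\mid V)\ge\frac{\epsilon}{m}.$$
For $s=2$ the first probability is understood to be $1$. The first inequality and \eqref{PX} yield
$$P(x\mid u)=\frac{P(X\mid u)}{P(x_3,\dots,x_s\mid u,x)}\le\frac{\kappa(X)\,m^{s-2}}{\epsilon d^s}.$$
Finally, $x$ and $V$ are independent given $u$, and $P(u\mid V)=1/\kappa(V)$. So Bayes' formula, \eqref{compare} and \eqref{d} give
$$P(u\mid V,x)=\frac{P(u\mid V)\,P(x\mid u)}{P(x\mid V)}\le\frac{\kappa(X)}{\kappa(V)}\cdot\frac{m^{s-1}}{\epsilon^2d^s}\le\frac{K^s}{\epsilon^4L^s},$$
which is at most $\eta$ for large $L$.
\end{proof}

\subsection{Proof of Theorem \ref{turan}}
Let $M$ be the number of vertices of $H$. Put $\eta=1/(3M^2)$ and take $L$ as in Proposition \ref{spread}. Attach an auxiliary leaf $r$ to any node of $T$ and root the new tree at $r$, so that every node of $T$ has a parent. We say that the nodes in the colour class containing $A$ have type $U$, and that the others have type $V$.

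We assign a random $s$-tuple to each node. First we choose $x$ with the distribution of the previous subsection. The tuple of $r$ is drawn from the conditional distribution of $U$ or of $V$ given $x$, according to the type of $r$. Then we move away from the root, with the following rule.
\begin{itemize}
\item A node of type $V$ draws its tuple from the conditional distribution of $V$ given $(U,x)$, where $U$ is the tuple of its parent.
\item A node of type $U$ draws its tuple from the conditional distribution of $U$ given $(V,x)$, where $V$ is the tuple of its parent.
\end{itemize}
By induction on the distance from $r$, for each edge of the tree the triple formed by its two tuples and $x$ has the distribution of $(U,V,x)$. In particular, adjacent nodes receive completely joined tuples. Call an edge \emph{good} if its triple satisfies \eqref{good}. There are at most $M$ edges, so they are all good with probability at least $1-M\eta$.

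Starting from $x$ and the tuple of $r$, we reveal the entries of the tuples at the nodes of $T$ one at a time. We reveal parents before children, and each tuple from left to right. An entry is a \emph{repetition} if it equals $x$ or an entry already revealed at a node of $T$. This excludes at most $M$ values. Fix an entry and condition on everything revealed before it. We claim that the probability that it is a repetition and the edge from its node to the parent is good is at most $M\eta$.

Suppose first that the entry is not the first entry of a tuple of type $U$. By (a) and (b), it is uniform in the common neighbourhood of the tuple of the parent. If this set has fewer than $1/\eta$ elements then the edge is not good, and otherwise a repetition has probability at most $M\eta$. Suppose now that it is the first entry of a tuple of type $U$. Then it has the conditional distribution of $u$ given $(V,x)$, and the edge can be good only if the value obtained has conditional probability at most $\eta$. The excluded values with this property have total probability at most $M\eta$. This proves the claim.

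There are at most $M$ entries, and $M\eta+M^2\eta<1$. Hence, with positive probability, all edges are good and there are no repetitions. The tuples at the nodes of $T$ then form a copy of $T[s]$ that avoids $x$. For $a\in A$, let $z_a$ be the first entry of the tuple of $a$. The edge from $a$ to its parent is good, so $z_a$ and $x$ have at least $1/\eta\ge M$ common neighbours. We can therefore choose the vertices $y_a$ greedily, different from each other and from all the vertices already used. This gives a copy of $H$ in $\Gamma$. \qed

\end{document}
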